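# Weak Néron models by monomial substitution

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $R$ be a complete discrete valuation ring with fraction field $K$ and perfect residue field $k$. To a generically smooth $R$-scheme $\mathcal X$ and a volume form $\omega$ on $\mathcal X_K$, Nicaise and Sebag attached in [NS07] the volume Poincaré series $S(\mathcal X,\omega;T)$. They computed it, in residue characteristic zero, when $\mathcal X$ is regular and its special fibre has strict normal crossings. Bultot extended the computation to log smooth schemes in his thesis [Bul15, 4.4.10].

Bultot's argument is indirect. He studies how certain covers of the log strata change under a subdivision of the fan, and deduces that the proposed formula is invariant under subdivisions. He then desingularizes the fan and appeals to the normal crossings case, whose proof requires further blow-ups. The later treatment by Bultot and Nicaise [BN20, 5.3.1] also passes through invariance under subdivisions. It allows any characteristic and keeps track of a monodromy action, which is not part of the formula in [Bul15] and is not considered here.

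In this note we read the formula off the definition of the series. After extracting a $d$th root $\varpi$ of the uniformizer, we substitute $x_i=\varpi^{u_i}z_i$ in a chart. The resulting scheme is smooth, and its special fibre is visible in its equations. Finitely many such schemes make up a Néron smoothening over a piece of a stratum, and adding their classes gives the formula. We use no subdivision, no desingularization and no previously known case of the formula.

The same substitution proves the other main theorem of the thesis, the stabilization of motivic Serre invariants [Bul15, 2.3.4]. There we keep Bultot's hypotheses and his partition by orders of contact, and replace his computation on Greenberg schemes by an explicit weak Néron model.

The devices we combine have earlier sources. Sorting arcs by the orders of monomials goes back to Denef and Loeser [DL98] and, for Newton polyhedra, to Guibert [Gui02]. The substitution is a weighted form of the dilatations of [BLR90, §3.2]. It defines initial degenerations in tropical geometry, and Kutler and Usatine apply it to zeta functions of hyperplane arrangements in [KU18]. Halle and Nicaise build weak Néron models as disjoint unions of dilatations in [HN18]. The truncation in lemma 3.6 is the usual way of finding a Stanley decomposition of a monomial ideal (see [HVZ09]). The chart $P\oplus\mathbb Z$ in 3.4 is that of [Bul15] and [BN20, §3.5].

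Section 2 lists the results that we quote. The formula is proved in section 3, and section 4 deals with the Serre invariant.

## 2. Preliminaries

### Notations and conventions

**2.1.** Fix a uniformizer $\pi$ of $R$. For $d\ge1$ put $R(d)=R[\varpi]/(\varpi^d-\pi)$, and write $(\cdot)(d)$ for base change to $R(d)$. A hat denotes $\pi$-adic completion. Schemes and formal schemes over $R$ are separated and (topologically) of finite type.

For a $k$-variety $Z$ we put $\mathcal M_Z=K_0(\mathrm{Var}_Z)[\mathbb L^{-1}]$. In mixed characteristic, $K_0$ means the modified Grothendieck ring, in which universally homeomorphic varieties are identified.

For a monoid $M$ we write $M^\sharp=M/M^\times$ and $M^+=M\setminus M^\times$. The set of morphisms $M\to\mathbb N$ that are positive on $M^+$ is $M^{\vee,\mathrm{loc}}$.

### Néron smoothenings

**2.2.** A *weak Néron model* of a smooth separated quasi-compact rigid $K$-variety $W$ is a smooth formal $R$-scheme $\mathfrak Y$ with an open immersion $\mathfrak Y_K\to W$ whose image contains all unramified points of $W$. A *Néron smoothening* of a generically smooth formal $R$-scheme $\mathfrak X$ is a morphism $\mathfrak Y\to\mathfrak X$ that makes $\mathfrak Y$ a weak Néron model of $\mathfrak X_K$. Smoothenings exist by [BS95, 3.1].

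If $\mathfrak X_K$ has pure dimension $m$ and carries a volume form $\omega$, one sets
$$\int_{\mathfrak X}|\omega|=\mathbb L^{-m}\sum_{C\in\pi_0(\mathfrak Y_k)}[C]\,\mathbb L^{-\operatorname{ord}_C\omega}\in\mathcal M_{\mathfrak X_k}.$$
Here $\operatorname{ord}_C\omega$ is the integer $n$ for which $\pi^{-n}\omega$ generates $\Omega^m_{\mathfrak Y/R}$ along $C$. Likewise, the *motivic Serre invariant* of $W$ is
$$S(W)=[\mathfrak Y_k]\in K_0(\mathrm{Var}_k)/(\mathbb L-1).$$
Neither expression depends on $\mathfrak Y$ ([LS03]; see [NS11, §2] for the form used here). We need nothing else from motivic integration.

### Log smooth schemes

**2.3.** Log structures are taken on Zariski sites, and $\operatorname{Spec}R$ has the log structure of its closed point. We use the following facts from [Kat89, 1.7 and §3].

Log smooth and log étale morphisms of fine log schemes are stable under composition and base change. A morphism of fine monoids $P\to Q$ that induces an isomorphism on groups gives a log étale morphism $\operatorname{Spec}\mathbb Z[Q]\to\operatorname{Spec}\mathbb Z[P]$. The sheaf $\Omega^{\log}$ is compatible with base change and with log étale pull-back, and it is locally free for a log smooth morphism.

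**2.4.** Let $\mathcal X$ be an fs log scheme, log smooth over $R$. It is *log regular* [Kat94, 8.2]: at each point $y$, the quotient of $\mathcal O_{\mathcal X,y}$ by the ideal generated by $M_{\mathcal X,y}^+$ is regular of dimension $\dim\mathcal O_{\mathcal X,y}-\operatorname{rank}(M_{\mathcal X,y}^\sharp)^{\mathrm{gp}}$.

Thus $\mathcal X$ has a finite log stratification $(U(t))_{t\in F}$, indexed by the fan $F$ of generic points of strata. Put $M_t=M^\sharp_{\mathcal X,t}$ and $r(t)=\operatorname{rank}M_t^{\mathrm{gp}}$. The following properties are standard; they are collected in [BN20, §3].

1. Each point of $U(t)$ has an affine neighbourhood $V=\operatorname{Spec}A$ with a chart by $M_t$ that lifts the identity of $M_t$, such that $V\cap U(t)=\operatorname{Spec}A/M_t^+A$ [Kat94, §§1 and 10].
2. For each prime ideal $\mathfrak p$ of $M_t$ there is a generization $t'\in F$ of $t$ with $M_{t'}=(M_t)_{\mathfrak p}^\sharp$ [Kat94, 10.1].
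3. On an open where the underlying scheme is regular, the monoids $M_t$ are free [Niz06, 5.2].
4. The open on which the log structure is trivial is dense, and $M_{\mathcal X}$ is the sheaf of regular functions invertible on it [Kat94, 11.6].

## 3. The volume Poincaré series of a log smooth scheme

### Main theorem

**3.1.** Let $\mathcal X$ be as in 2.4, with $\mathcal X_K$ smooth of pure dimension $m$, and let $\omega$ be a volume form on $\mathcal X_K$. The log structure need not be trivial on $\mathcal X_K$. The series to be computed is
$$S(\mathcal X,\omega;T)=\sum_{d\ge1}\Bigl(\int_{\widehat{\mathcal X}(d)}|\omega(d)|\Bigr)T^d.$$

Let $F_s=F\cap\mathcal X_k$. Each $t\in F_s$ comes with the following data.

- The element $e_t\in M_t^+$ is the class of $\pi$. Its *root index* $\rho$ is the largest integer dividing it.
- The cover $\widetilde U(t)$ is the inverse image of $U(t)$ in the fs base change of $\mathcal X$ to $R(\rho)$.
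- The element $a_t\in M_t^{\mathrm{gp}}$ is the class of $\omega/\omega_0$, where $\omega_0$ is a local generator of the line bundle $\Omega^{\log,m}_{\mathcal X/R}$. This makes sense because $\pi^n\omega/\omega_0$ is a section of $M_{\mathcal X}$ for large $n$, by 2.4(4). In the notation of [Bul15], $a_t$ generates $I_\omega$ at $t$.

**3.2 Theorem** ([Bul15, 4.4.10], for $R=k[[\pi]]$ with $\operatorname{char}k=0$). *In $\mathcal M_{\mathcal X_k}[[T]]$ we have*
$$S(\mathcal X,\omega;T)=\mathbb L^{-m}\sum_{t\in F_s}[\widetilde U(t)]\,(\mathbb L-1)^{r(t)-1}\sum_{u\in M_t^{\vee,\mathrm{loc}}}\mathbb L^{-u(a_t)}\,T^{u(e_t)}.$$

Infinitely many $u$ may contribute to one power of $T$. As in [Bul15, 4.4.12], the denominators that result are to be cancelled against $(\mathbb L-1)^{r(t)-1}$. Precisely, the proof will show that
$$c_{t,d}=(\mathbb L-1)^{r(t)-1}\sum_{u\in M_t^{\vee,\mathrm{loc}},\ u(e_t)=d}\mathbb L^{-u(a_t)}$$
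converges in $\mathbb Z((\mathbb L^{-1}))$ to a Laurent polynomial. The theorem says that the coefficient of $T^d$ is $\mathbb L^{-m}\sum_t[\widetilde U(t)]\,c_{t,d}$, and no completion of $\mathcal M_{\mathcal X_k}$ is involved. The proof is completed in 3.9.

### Coordinates along a stratum

**3.3.** Fix $d\ge1$ and $t\in F_s$, and abbreviate $M_t,r(t),e_t,a_t$ to $P,r,e,a$. Around any given point of $U(t)$, choose $V=\operatorname{Spec}A$ and a chart $p\mapsto x^p$ as in 2.4(1). After shrinking $V$ we have
$$\pi=\varepsilon x^e,\qquad \omega=x^a\omega_0,$$
where $\varepsilon\in A^\times$ and $\omega_0$ generates $\Omega^{\log,m}_{V/R}$. Put $Z=V\cap U(t)=\operatorname{Spec}A/P^+A$.

By 2.4(2), the monoid $(P+\mathbb Ze)^\sharp$ is $M_{t'}$ for a point $t'$ at which $\pi$ is invertible. Since $\mathcal X_K$ is smooth, this monoid is free by 2.4(3). The units of $P+\mathbb Ze$ form a lattice containing $e\neq 0$. Hence $P^{\mathrm{gp}}$ has a basis $p_1,\dots,p_r$ such that, for some $s<r$,
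$$P+\mathbb Ze=\bigoplus_{i\le s}\mathbb Np_i\oplus\bigoplus_{i>s}\mathbb Zp_i,\qquad e=\rho\,p_r.$$
We write $p^{(i)}$ for the coordinates of $p$ in this basis, so that $p^{(i)}\ge0$ for $p\in P$ and $i\le s$. The functions $x_i=x^{p_i}$ are regular on $V_K$, and invertible there for $i>s$.

**3.4.** Extend the chart to $P\oplus\mathbb Z$ by sending the generator of $\mathbb Z$ to $\varepsilon$. Then $1\mapsto(e,1)$ is a chart for $V\to\operatorname{Spec}R$. Its push-out along $d\colon\mathbb N\to\mathbb N$ is the fine monoid
$$P_d=P+\mathbb Z(d\theta-e)+\mathbb N\theta\ \subseteq\ P^{\mathrm{gp}}\oplus\mathbb Z\theta=P_d^{\mathrm{gp}}.$$
It is a chart for $V(d)=\operatorname{Spec}\bigl(A\otimes_{\mathbb Z[P\oplus\mathbb Z]}\mathbb Z[P_d]\bigr)$, with $\theta\mapsto\varpi$ and $d\theta-e\mapsto\varepsilon$.

The same description applies with $\rho$ in place of $d$. As $P$ is saturated, it contains $p_r$, so the saturation of $P_\rho$ is $P\oplus\mathbb Z(p_r-\theta)$. The part of $\widetilde U(t)$ over $Z$ is therefore
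$$\widetilde Z=\operatorname{Spec}\,(A/P^+A)[w]/(\varepsilon w^\rho-1).$$

### Truncating orders

**3.5.** For $\nu\in(\mathbb Q\cup\{\infty\})^s\times\mathbb Q^{r-s}$ and $p\in P$, put $\nu(p)=\sum_ip^{(i)}\nu_i$, with $0\cdot\infty=0$. Let
$$\Delta=\{\nu\mid \nu(e)=d\text{ and }\nu(p)>0\text{ for all }p\in P^+\},\qquad\Lambda=\Delta\cap\mathbb Z^r.$$
Thus $\Lambda$ is the index set of the sum $c_{t,d}$.

A point $\varphi$ of the rigid generic fibre of $\widehat V(d)$ has an order vector $\nu(\varphi)=(v(x_i(\varphi)))_i$, where $v(\varpi)=1$. We have $\nu(\varphi)(p)=v(x^p(\varphi))$, and in particular $\nu(\varphi)(e)=d$. So $\varphi$ specializes into $Z$ if and only if $\nu(\varphi)\in\Delta$.

**3.6 Lemma.** *For a sufficiently large integer $c$, the truncation*
$$\bar\nu=(\min(\nu_1,c),\dots,\min(\nu_s,c),\nu_{s+1},\dots,\nu_r)$$
*lies in $\Delta$ if and only if $\nu$ does, and the set $\bar\Lambda=\{u\in\Lambda\mid\bar u=u\}$ is finite.*

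*Proof.* Choose $n\ge1$ with $ne+p_i\in P$ for all $i$ and $ne-p_i\in P$ for $i>s$. Every $\nu\in\Delta$ satisfies
$$\nu_i\ge-nd\ \text{ for all }i,\qquad \nu_i\le nd\ \text{ for }i>s.\tag{$*$}$$
This gives the finiteness.

Let $G\subseteq P^+$ be a finite set of generators of $P$, and take $c>nd\sum_i|p^{(i)}|$ for all $p\in G$. Suppose that one of $\nu,\bar\nu$ lies in $\Delta$. Then both satisfy $(*)$, and both take the value $d$ on $e$. If $p\in G$ and $\nu(p)\ne\bar\nu(p)$, there is some $j\le s$ with $p^{(j)}\ge1$ and $\nu_j>\bar\nu_j=c$. In that case $\nu(p)$ and $\bar\nu(p)$ are both at least $c-nd\sum_i|p^{(i)}|>0$. So both vectors are positive on $G$, and both lie in $\Delta$. ∎

Fix such a $c$, and put $J(u)=\{j\le s\mid u_j=c\}$ for $u\in\bar\Lambda$. Sorting the elements of $\Lambda$ by their truncation gives
$$\Lambda=\bigsqcup_{u\in\bar\Lambda}\bigl(u+\mathbb N^{J(u)}\bigr).\tag{3.6.1}$$

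### The substitution

**3.7.** Let $u\in\bar\Lambda$ and $J=J(u)$. Writing $z^p=\prod_iz_i^{p^{(i)}}$, we define
$$Y_u=\operatorname{Spec}\frac{A[\varpi,\ z_j\ (j\in J),\ z_i^{\pm1}\ (i\notin J)]}{\bigl(x^p-\varpi^{u(p)}z^p\ (p\in P),\ \ \varepsilon z_r^\rho-1\bigr)}.$$
The relations give $\pi=\varepsilon x^e=\varpi^d$, so $Y_u$ is a scheme over $V(d)$.

We can also describe $Y_u$ by monoids. The elements $\theta$ and $q_i=p_i-u_i\theta$ form a basis of $P_d^{\mathrm{gp}}$. Put
$$Q=\mathbb N\theta\oplus\bigoplus_{j\in J}\mathbb Nq_j\oplus\bigoplus_{i\notin J}\mathbb Zq_i.$$
The identities $p=u(p)\theta+\sum_ip^{(i)}q_i$ and $d\theta-e=-\rho q_r$ show that $P_d\subseteq Q$ and that
$$Y_u=V(d)\times_{\mathbb Z[P_d]}\mathbb Z[Q],$$
with $z_i$ the monomial of $q_i$. We give $Y_u$ the log structure defined by $Q$. Since $Q^{\mathrm{gp}}=P_d^{\mathrm{gp}}$, the morphism $Y_u\to V(d)$ is log étale.

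**3.8 Proposition.**

1. *The special fibre of $Y_u$ is isomorphic over $Z$ to $\widetilde Z\times\mathbb A^{|J|}\times\mathbb G_m^{r-1-|J|}$.*
2. *On rigid generic fibres, $\widehat Y_u\to\widehat V(d)$ is an open immersion with image $\{\varphi\mid\bar\nu(\varphi)=u\}$.*
3. *The scheme $Y_u$ is smooth over $R(d)$, and $\omega(d)$ has order $u(a)$ along every component of its special fibre. Moreover $a^{(j)}=1$ for all $j\in J$.*

*Proof.* (1) Set $\varpi=0$ in the equations. As $u$ is positive on $P^+$, they become $x^p=0$ for $p\in P^+$, and $\varepsilon z_r^\rho=1$.

(2) The monoid $Q+\mathbb Z\theta$ is obtained from $P_d+\mathbb Z\theta=(P+\mathbb Ze)\oplus\mathbb Z\theta$ by inverting the $p_i$ with $i\notin J$. Hence the algebraic generic fibre of $Y_u$ is the open part of that of $V(d)$ where $x_i\ne0$ for $i\notin J$, and on it $z_i=\varpi^{-u_i}x_i$. The rigid generic fibre is the open subvariety where the elements of $A$, the $z_j$ and the $z_i^{\pm1}$ are integral. Inside the generic fibre of $\widehat V(d)$, these conditions read $\nu_j\ge c$ for $j\in J$ and $\nu_i=u_i$ for $i\notin J$. This is the condition $\bar\nu=u$.

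(3) By 2.3, $Y_u$ is log smooth over $R(d)$, hence log regular, and $\omega_0$ generates $\Omega^{\log,m}_{Y_u/R(d)}$. Its generic fibre is smooth of pure dimension $m$ by the proof of (2).

Let $y$ be a closed point of the special fibre, and let $J_y=\{j\in J\mid z_j(y)=0\}$. The monoid $M^\sharp_{Y_u,y}$ is freely generated by $\varpi$ and the $z_j$ with $j\in J_y$. By log regularity, the quotient of $\mathcal O_{Y_u,y}$ by these elements is regular, and the dimension drops by their number. So $\mathcal O_{Y_u,y}$ is regular, and they extend to a regular system of parameters $\varpi,(z_j)_{j\in J_y},(y_l)_l$.

Since $k$ is perfect, it follows that $Y_u$ is smooth over $R(d)$ at $y$, with étale coordinates $(z_j)_{j\in J_y},(y_l)_l$. The forms $dz_j/z_j$ and $dy_l$ are then a basis of the log differentials. Consequently
$$\eta=\Bigl(\prod_{j\in J}z_j\Bigr)\omega_0$$
generates $\Omega^m_{Y_u/R(d)}$ along the special fibre, and
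$$\omega(d)=\varpi^{u(a)}z^a\omega_0=\varpi^{u(a)}\cdot(\text{unit})\cdot\prod_{j\in J}z_j^{a^{(j)}-1}\cdot\eta.$$
By (1) we may take $y$ with $J_y=J$. As $\omega(d)$ is a volume form, the last product is a unit of $\mathcal O_{Y_u,y}[1/\varpi]$. But $\varpi$ and the $z_j$ are pairwise non-associate primes of the factorial ring $\mathcal O_{Y_u,y}$. Thus every exponent $a^{(j)}-1$ is zero, and $\omega(d)$ has order $u(a)$ on the whole special fibre. ∎

### Proof of the theorem

**3.9.** *Proof of theorem 3.2.* Finitely many of the locally closed subschemes $Z$ of 3.3 cover $\mathcal X_k$. By the scissor relations, it suffices to compare the coefficients of $T^d$ after pulling back to each $\mathcal M_Z$. A Néron smoothening restricts to a Néron smoothening over any open, so we may compute the integral on $\widehat V(d)$.

By 3.8(2), the generic fibres of the finitely many $\widehat Y_u$ are pairwise disjoint, and by 3.8(1) they specialize into $Z$. They contain every unramified point $\varphi$ that specializes into $Z$. Indeed, $\nu(\varphi)\in\Delta$ then has entries in $\mathbb Z\cup\{\infty\}$, so $\bar\nu(\varphi)\in\bar\Lambda$ by 3.6.

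Hence the disjoint union of the $\widehat Y_u$ and of any Néron smoothening of the open $\widehat V(d)\setminus Z$ is a Néron smoothening of $\widehat V(d)$. Only the $\widehat Y_u$ contribute over $Z$. By 3.8, the pull-back of the integral to $\mathcal M_Z$ is
$$\mathbb L^{-m}\,[\widetilde Z]\sum_{u\in\bar\Lambda}\mathbb L^{|J(u)|}\,(\mathbb L-1)^{r-1-|J(u)|}\,\mathbb L^{-u(a)}.$$
On the other hand, (3.6.1) and the equalities $a^{(j)}=1$ for $j\in J(u)$ give
$$c_{t,d}=(\mathbb L-1)^{r-1}\sum_{u\in\bar\Lambda}\frac{\mathbb L^{-u(a)}}{(1-\mathbb L^{-1})^{|J(u)|}}
=\sum_{u\in\bar\Lambda}\mathbb L^{|J(u)|}\,(\mathbb L-1)^{r-1-|J(u)|}\,\mathbb L^{-u(a)}.$$
This is a Laurent polynomial, because $|J(u)|\le s<r$. So the integral pulls back to $\mathbb L^{-m}[\widetilde Z]\,c_{t,d}$, as required. ∎

**3.10 Example.** Take $\mathcal X=\operatorname{Spec}R[x_1,x_2,y]/(x_1x_2-\pi y)$ with its toric log structure, and $\omega=dx_1\wedge dx_2$. At the origin we have $r=3$, $s=2$ and
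$$\Lambda=\{(u_1,u_2,d)\mid u_1,u_2\ge1,\ u_1+u_2>d\}.$$
For $d=1$, the conclusion of 3.6 holds with $c=1$, and $\bar\Lambda=\{(1,1,1)\}$. The whole infinite sum is then accounted for by one affine plane, given by $x_1=\pi z_1$, $x_2=\pi z_2$, $y=\pi z_1z_2$.

## 4. The motivic Serre invariant of a smooth variety

**4.1.** Let $U$ be a smooth $K$-variety. A *tubular datum* for $U$ consists of:

- a normal compactification $X$ of $U$;
- a finite admissible cover of $X^{\mathrm{rig}}$ by quasi-compact opens $W_\alpha$;
- equations $f_\alpha\in\mathcal O(W_\alpha)$ for a Cartier divisor $\partial$ on $X$ with support $X\setminus U$.

With $v(\pi)=1$, it defines quasi-compact opens of $U^{\mathrm{rig}}$,
$$U_\gamma=\bigcup_\alpha\{x\in W_\alpha\mid v(f_\alpha(x))\le\gamma\},\qquad\gamma\in\mathbb N.$$

**4.2.** The following two hypotheses are among those of [Bul15, 2.3.4]. They hold when $\operatorname{char}k=0$.

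- **(H1)** Each compactification of a regular $K$-variety is dominated by a regular one whose boundary is a strict normal crossings divisor.
- **(H2)** Let $B$ be a strict normal crossings divisor on a regular proper $K$-variety $X$. Each proper $R$-model of $X$ is dominated by a smooth $R$-scheme $\mathcal X$ with three properties: $\mathcal X_K$ is open in $X$, every unramified point of $X$ extends to an integral point of $\mathcal X$, and the closure of $B\cap\mathcal X_K$ has relative strict normal crossings over $R$.

**4.3 Theorem** ([Bul15, 2.3.4]). *Under* (H1) *and* (H2), *the sequence $S(U_\gamma)$ is eventually constant, and its final value is independent of the tubular datum.*

*Proof.* Take two tubular data. Pulling a datum back to a dominating compactification does not change the $U_\gamma$. By (H1) we may therefore assume that both data live on one regular $X$ with strict normal crossings boundary.

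Choose a proper flat $R$-model of $X$. After an admissible blow-up, any finite family of quasi-compact opens of $X^{\mathrm{rig}}$ comes from formal opens of the model [BL93, 4.4]. Arrange this for the $W_\alpha$ of both data, and dominate the result by $\mathcal X$ as in (H2). Let $D=\sum_{i\in I}D_i$ be the closure of the boundary in $\mathcal X$. We show that, for either datum,
$$S(U_\gamma)=[\mathcal X_k\setminus D]\quad\text{for large }\gamma.$$
This proves both assertions.

Each $W_\alpha\cap(\widehat{\mathcal X})_K$ comes from a formal open of $\widehat{\mathcal X}$. Cover each of these by finitely many connected affine opens $\mathfrak W_\beta$ on which every $D_i$ has an equation $x_i$, and let $f_\beta$ be the restriction of the corresponding $f_\alpha$. If $N_i\ge1$ are the multiplicities of $\partial$, then $f_\beta/\prod_ix_i^{N_i}$ is invertible on $(\mathfrak W_\beta)_K$. Since $\pi$ is a prime element of $\mathcal O(\mathfrak W_\beta)$, there is an integer $m_\beta$ with
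$$f_\beta=(\text{unit})\cdot\pi^{m_\beta}\prod_ix_i^{N_i}.\tag{4.3.1}$$

For $\delta\in\mathbb N^I$, define $Y_\delta\to\mathcal X$ locally by adjoining invertible variables $z_i$ with $x_i=\pi^{\delta_i}z_i$. The local pieces glue, since the $x_i$ are unique up to units. Put $J=\{i\mid\delta_i>0\}$.

The special fibre of $Y_\delta$ is a Zariski locally trivial $\mathbb G_m^{J}$-bundle over the stratum of $\mathcal X_k$ where exactly the $x_i$ with $i\in J$ vanish. Near this stratum, $(x_i)_{i\in J}$ is a smooth morphism to $\mathbb A_R^J$, and $Y_\delta$ is its base change along $\mathbb G_{m,R}^J\to\mathbb A^J_R$, $(z_i)\mapsto(\pi^{\delta_i}z_i)$. So $\widehat Y_\delta$ is smooth. Its generic fibre is the open of $(\widehat{\mathcal X})_K$ where $v(x_i)=\delta_i$ for all $i$. These opens are pairwise disjoint and contain all unramified points of $U$.

Let $\mathfrak Y_{\gamma,\delta}$ be the part of $\widehat Y_\delta$ lying over the union of those $\mathfrak W_\beta$ with $m_\beta+\sum_iN_i\delta_i\le\gamma$. For fixed $\gamma$ it is empty for all but finitely many $\delta$. By (4.3.1), its generic fibre is $U_\gamma\cap(\widehat Y_\delta)_K$. Thus $\bigsqcup_\delta\mathfrak Y_{\gamma,\delta}$ is a weak Néron model of $U_\gamma$.

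For $\delta\ne0$, the class of the special fibre of $\mathfrak Y_{\gamma,\delta}$ is divisible by $\mathbb L-1$. For $\delta=0$ and $\gamma\ge\max_\beta m_\beta$, this special fibre is $\mathcal X_k\setminus D$. ∎
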